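# SHARP GLOBAL EXISTENCE CONDITIONS FOR FINITE AND INFINITE MULTIPEAKONS OF A TWO-COMPONENT MODIFIED CAMASSA–HOLM EQUATION

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Interlacing peakon trains of the two-component modified Camassa–Holm equation are studied for finite, semi-infinite and doubly infinite sets of peaks, with no decay at infinity. The equations of motion are solved in closed form. A trace formula is derived for the distances between neighbouring peaks, and it yields optimal bounds on these distances in terms of three constants of motion. As a consequence, the sufficient conditions for global existence due to Chang, Hu and Szmigielski are replaced by conditions which are necessary and sufficient for all trains with given spectral data to be global. For a class of trains with independent random spacings, the exact threshold between global existence and collisions is found.

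## Contents

1. Introduction
2. Interlacing peakon trains
3. Time evolution
4. Weyl functions and a trace formula
5. Global existence of multipeakon flows
6. Trains with prescribed or random spacings

Appendix A. Lax pair for infinite trains

## 1. Introduction

The Camassa–Holm equation (CH) [2],

$$m_t+m_xu+2mu_x=0,\qquad m=u-u_{xx},\tag{1.1}$$

owes much of its popularity to multipeakons, the solutions for which $m$ is a discrete measure. Three features of their theory form the background of this paper:

(1) finite multipeakons are given explicitly by Stieltjes's continued fractions [1];

(2) the signs of the amplitudes decide whether collisions occur, and peakons of one sign never collide [1];

(3) the construction extends to classes of infinite superpositions, as shown by Li [11] and by Chang, Eckhardt and Kostenko [3].

The second feature is lost for the modified CH equation

$$m_t+[(u^2-u_x^2)m]_x=0,\qquad m=u-u_{xx}.\tag{1.2}$$

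Its conservative multipeakons are explicit, but positive peakons can collide. Sufficient conditions excluding this were given by Chang and Szmigielski [5].

### 1.1. The two-component equation.

We are concerned with the system of Song, Qu and Qiao [17] (2-mCH),

$$m_t+(Qm)_x=0,\qquad n_t+(Qn)_x=0,\qquad Q=(u-u_x)(v+v_x),\tag{1.3}$$

where $m=u-u_{xx}$ and $n=v-v_{xx}$. Chang, Hu and Szmigielski [4] constructed its solutions with $K$ peaks of $u$, of masses $m_{2k-1}>0$, alternating with $K$ peaks of $v$, of masses $n_{2k}>0$. Their formulas involve eigenvalues $0<\zeta_1<\dots<\zeta_K$ and weights $b_j>0$, and they solve (1.3) as long as the peaks keep their order. By [4, Theorem 5.7], the order is kept for all $t\in\mathbf R$ and all weights if

$$m_{2k-1}n_{2k}>\frac{\zeta_K^{K-k}}{\zeta_1^{K+1-k}},\qquad
n_{2k}m_{2k+1}<\frac{\zeta_1^{K-k}\big(\min_i(\zeta_{i+1}-\zeta_i)\big)^{2(K-1-k)}}{(K-k)\,\zeta_K^{K-1-k}(\zeta_K-\zeta_1)^{2(K-k)}}.\tag{1.4}$$

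These conditions degenerate as $K\to\infty$. Later work treats finitely many peaks shared by $u$ and $v$ [6], and smooth solutions on a nonzero background [10]. We are not aware of an earlier sharp condition for interlacing peakons, or of a solution of the problem with infinitely many of them.

We prove the following.

(1) For $K\ge3$, the conclusion of [4, Theorem 5.7] holds **if and only if**

$$m_{2k-1}n_{2k}\ge\frac1{\zeta_1},\qquad n_{2k}m_{2k+1}\le\frac1{(\sqrt{\zeta_K}-\sqrt{\zeta_1})^2}\tag{1.5}$$

for all $k$. Theorem 5.2 also covers $K=1,2$ and semi-infinite trains.

(2) Infinite trains, including doubly infinite ones without decay, are given by a closed formula (Theorem 3.1).

(3) For doubly infinite trains a third constant of motion, built from the transmission coefficient, enters the criterion. The resulting conditions are again sharp (Theorems 5.1 and 5.6).

(4) For equal masses there is a sharp criterion in terms of the initial distances alone. It decides global existence for almost every train with independent random spacings of the kind specified in Theorem 6.1.

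Sharpness in (1) and (3) refers to the family of all solutions with given spectral data. A particular member may be global although the conditions fail. For $K=2$, and in the random setting of (4), the criterion is exact for individual solutions.

The Lax pair and the link with Jacobi matrices come from [4]. The closed formula adapts the factorization method of Symes [18] and of Deift, Li and Tomei [7]. Trace formulas based on the argument of a Herglotz function were developed by Gesztesy and Simon [9]. Generalized reflection coefficients and their invariance under Toda flows are studied in [15, 12], and lower bounds on Jacobi coefficients in terms of absolutely continuous spectrum appear in [8, 14]. The new step here is to apply the exponential representation to the Cayley transform of the *geometric mean* of the two Weyl functions at a gap between peaks. The argument of this function is controlled by the transmission coefficient, and its integral gives the length of the gap.

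Section 2 introduces peakon trains, and Section 3 solves their equations of motion. The trace formula is proved in Section 4 and applied in Section 5. Section 6 treats prescribed and random spacings. The invariance of the transmission coefficient is proved in Appendix A.

## 2. Interlacing peakon trains

Let $I$ be an interval of integers, that is, $\{1,\dots,K\}$, a half-line, or $\mathbf Z$. Fix positive masses $m_{2k-1},n_{2k}$, $k\in I$, bounded from above, and consider

$$u=\sum_{k\in I}m_{2k-1}e^{-|x-x_{2k-1}|},\qquad v=\sum_{k\in I}n_{2k}e^{-|x-x_{2k}|}.\tag{2.1}$$

We call $(x_{2k-1},x_{2k})$ the $k$th pair. Formulas are asserted for all indices for which they make sense, and empty sums are zero. Put

$$g_k=m_{2k-1}e^{x_{2k-1}},\qquad h_k=n_{2k}e^{-x_{2k}},\qquad p_k=\sum_{i\le k}g_i,\qquad q_k=\sum_{i\ge k}h_i,$$

$$a_k=(g_kh_k)^{-1/2},\qquad c_k=(h_kg_{k+1})^{-1/2}.$$

The signed distances $L_j=x_{j+1}-x_j$ satisfy

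$$e^{L_{2k-1}}=m_{2k-1}n_{2k}\,a_k^2,\qquad e^{-L_{2k}}=n_{2k}m_{2k+1}\,c_k^2.\tag{2.2}$$

Thus any positive sequences $(a_k)$, $(c_k)$ determine the positions up to a translation.

Define an upper bidiagonal matrix $B$ and an upper triangular matrix $C$ by

$$B_{kk}=a_k,\qquad B_{k,k+1}=-c_k,\qquad C_{ij}=\sqrt{g_ih_j}=\frac{c_i\cdots c_{j-1}}{a_i\cdots a_j}\quad(i\le j).\tag{2.3}$$

Entrywise multiplication gives $BC=CB=1$.

**Definition 2.1.** The family $(x_j)$ is a *train* if $B$ and $C$ are bounded on $\ell^2(I)$. It is *interlacing* if all $L_j>0$. Its *spectrum* $\Sigma$ is the spectrum of $(B^TB)^{1/2}$, and

$$s_-=\min\Sigma=\|C\|^{-1},\qquad s_+=\max\Sigma=\|B\|.$$

Every finite family is a train. So is every periodic interlacing family, because the entries of $C$ then decay exponentially away from the diagonal. More generally than in these examples, no regularity of the spacings is needed: if $\alpha\le a_k\le\beta$ and $c_k\le\gamma<\alpha$, then summing the norms of the diagonals of $B$ and $C$ shows that we have a train with

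$$\alpha-\gamma\le s_-\le s_+\le\beta+\gamma.\tag{2.4}$$

For any train, the block $i\le k\le j$ of $C$ has rank one and norm $\sqrt{p_kq_k}$. Hence

$$p_kq_k\le s_-^{-2}.\tag{2.5}$$

**Lemma 2.2.**

(1) *Split $I$ into finitely many intervals. A family is a train if and only if each part is a train. In that case the spectrum of each part lies in $[s_-,s_+]$.*

(2) *If $I\ne\mathbf Z$ and $B$ is bounded with a bounded inverse, then the family is a train.*

*Proof.* For (1) it suffices to cut once, after an index $k$. The matrices of the parts are the diagonal blocks of $B$ and $C$. The off-diagonal block of $C$ has norm $\sqrt{p_kq_{k+1}}$. This is finite if both parts are trains, since $h_kp_k$ and $g_{k+1}q_{k+1}$ are the squared norms of a column and a row of the diagonal blocks.

In (2), either all columns or all rows of $C$ are finitely supported. Then $BC=1$, or $CB=1$, identifies $C$ with the bounded inverse of $B$. □

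Since $1/g_i\le s_+^2h_i$ and $1/h_i\le s_+^2g_i$, the sums $\sum_{i\ge k}1/g_i$ and $\sum_{i\le k}1/h_i$ are finite. As the masses are bounded, the series (2.1) converge locally uniformly, and an interlacing train has no finite accumulation point. For such a train,

$$u-u_x=2e^{-x}\sum_{x_{2i-1}<x}g_i,\qquad v+v_x=2e^{x}\sum_{x_{2i}>x}h_i.$$

Thus $Q=4p_kq_k$ on $(x_{2k-1},x_{2k})$ and $Q=4p_kq_{k+1}$ on $(x_{2k},x_{2k+1})$.

As in [4], the value of $Q$ at a peak is the mean of its one-sided limits. Equation (1.3) then says that each point mass is constant and moves with this mean velocity:

$$\dot x_{2k-1}=2(p_{k-1}+p_k)q_k,\qquad \dot x_{2k}=2p_k(q_k+q_{k+1}).\tag{2.6}$$

The system (2.6) makes sense for any train. By a solution we mean one whose displacements $x_j(t)-x_j(0)$ form a $C^1$ curve in $\ell^\infty$. A solution is called **global** if it is interlacing for all $t\in\mathbf R$, in which case (2.1) solves (1.3) for all time. A **collision** is a zero of some $L_j(t)$.

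## 3. Time evolution

### 3.1. Closed form of peakon trains.

Set $X=CC^T=(B^TB)^{-1}$ and $Y=C^TC=(BB^T)^{-1}$. For $i\le j$,

$$X_{ij}=\sqrt{g_ig_j}\,q_j,\qquad Y_{ij}=\sqrt{h_ih_j}\,p_i.\tag{3.1}$$

We write $[M]_{\le k}$ and $[M]_{\ge k}$ for the compressions of an operator $M$ to the indicated indices.

**Theorem 3.1.** *For every initial train, (2.6) has a unique solution on $\mathbf R$. It is a train with the same spectrum at all times, and*

$$x_{2k-1}=\ln\frac{p_k-p_{k-1}}{m_{2k-1}},\qquad x_{2k}=\ln\frac{n_{2k}}{q_k-q_{k+1}},$$

*where*

$$p_k(t)=\big\langle\mathbf g,\,[e^{-2tX(0)}]_{\le k}^{-1}\,\mathbf g\big\rangle,\qquad
q_k(t)=\big\langle\mathbf h,\,[e^{2tY(0)}]_{\ge k}^{-1}\,\mathbf h\big\rangle,\tag{3.2}$$

*with $\mathbf g=(\sqrt{g_i(0)})_{i\le k}$ and $\mathbf h=(\sqrt{h_i(0)})_{i\ge k}$.*

*Proof.* Let $y_j=x_j-x_j(0)$. Each right-hand side of (2.6) is a positive combination of the exponentials $e^{y_{2i-1}-y_{2r}}$, of total weight at most $4s_-^{-2}$ by (2.5). The vector field is therefore Lipschitz on bounded subsets of $\ell^\infty$, and there is a unique local solution. The operators $B(t)$ and $C(t)$ differ from their initial values by bounded invertible diagonal factors, so the solution remains a train.

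From (2.6) and (3.1) we get

$$\dot a_k=a_k(X_{kk}-Y_{kk}),\qquad \dot c_k=c_k(Y_{kk}-X_{k+1,k+1}).\tag{3.3}$$

For $M=X,Y$, let $U_M$ be the diagonal of $M$ plus twice its strictly upper triangular part. Then $A_M=M-U_M$ is skew-symmetric. The entries of $M$ are positive, so $\|U_M\|\le2\|M\|$. The same entrywise domination shows that $U_M$ is norm continuous in $t$, because $M_{ij}(t')/M_{ij}(t)\to1$ uniformly in $i,j$ as $t'\to t$.

By (2.3) and (3.3), for $i\le j$,

$$\dot C_{ij}=C_{ij}\Big(Y_{jj}+2\sum_{i\le r<j}Y_{rr}-X_{ii}-2\sum_{i<r\le j}X_{rr}\Big).$$

For $i\le r\le j$, (3.1) gives $C_{ir}Y_{rj}=C_{ij}Y_{rr}$ and $X_{ir}C_{rj}=C_{ij}X_{rr}$. Since $XC=CY$, it follows that

$$\dot C=CU_Y-U_XC=A_XC-CA_Y.$$

Let $O_M$ be the orthogonal operator defined by $\dot O_M=A_MO_M$, $O_M(0)=1$. Then $C(t)=O_XC(0)O_Y^T$, so $\Sigma$ is constant. By (2.5) the velocities never exceed $4s_-^{-2}$, and the solution extends to $\mathbf R$.

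Now let $\dot R_M=R_MU_M$, $R_M(0)=1$. Both $R_M$ and $R_M^{-1}$ are upper triangular. Using $M(t)=O_MM(0)O_M^T$ we find

$$\frac{d}{dt}(R_MO_M)=R_MM(t)O_M=(R_MO_M)M(0).$$

Hence $R_MO_M=e^{tM(0)}$ and $R_MR_M^T=e^{2tM(0)}$. By triangularity,

$$[e^{-2tX(0)}]_{\le k}^{-1}=[R_X]_{\le k}[R_X]_{\le k}^T,\qquad
[e^{2tY(0)}]_{\ge k}=[R_Y]_{\ge k}[R_Y]_{\ge k}^T.\tag{3.4}$$

Finally, by (3.1) the system (2.6) can be written as

$$\frac d{dt}\sqrt g=U_X^T\sqrt g,\qquad \frac d{dt}\sqrt h=-U_Y\sqrt h.$$

These equations close on $\ell^2(i\le k)$ and $\ell^2(i\ge k)$, respectively. Thus

$$(\sqrt{g_i(t)})_{i\le k}=[R_X]_{\le k}^T\,\mathbf g,\qquad(\sqrt{h_i(t)})_{i\ge k}=[R_Y]_{\ge k}^{-1}\,\mathbf h.$$

Taking squared norms and using (3.4) gives (3.2). □

**Remark 3.2.** For finite $I$, (3.3) is the negative Kac–van Moerbeke flow identified in [4, Section 6]. Negative flows of this lattice were studied earlier in [13].

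### 3.2. Finite trains.

We recall what is needed from [4, Theorems 4.3, 4.5 and Lemma 5.2]. Let $I=\{1,\dots,K\}$, $\Sigma=\{s_1<\dots<s_K\}$ and $\zeta_i=s_i^2$. The trains with spectrum $\Sigma$ are parametrized by $b\in(0,\infty)^K$. The flow is $b_i(t)=b_i(0)e^{2t/\zeta_i}$, and with $r=K-k$,

$$a_k^2=\frac{H^1_{r+1}H^0_r}{H^0_{r+1}H^1_r},\qquad c_k^2=\frac{H^1_{r-1}H^0_{r+1}}{H^1_rH^0_r},\tag{3.5}$$

where

$$H_r^l=\sum_{\substack{\Lambda\subset I\\|\Lambda|=r}}\ \prod_{i\in\Lambda}b_i\zeta_i^l\prod_{\substack{i,j\in\Lambda\\ i<j}}(\zeta_j-\zeta_i)^2 .$$

No ordering of the positions is involved here. The dominant terms give

$$c_k\to0\quad(t\to\pm\infty),\qquad a_k\to s_{K+1-k}\quad(t\to+\infty),\qquad a_k\to s_k\quad(t\to-\infty).\tag{3.6}$$

For $K=2$, with $\rho=b_1/b_2$,

$$c_1^2=\frac{(\zeta_2-\zeta_1)^2}{\zeta_1+\zeta_2+\rho\zeta_1+\zeta_2/\rho}.\tag{3.7}$$

As time increases, $\rho$ runs from $0$ to $\infty$. So $c_1$ increases to the value $s_2-s_1$, reached at $\rho=s_2/s_1$, and then decreases.

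## 4. Weyl functions and a trace formula

### 4.1. Weyl functions at a gap.

Let $J$ be the Jacobi matrix indexed by the peaks, with zero diagonal and off-diagonal entries $J_{j,j+1}=J_{j+1,j}=d_j$, where

$$d_{2k-1}=a_k,\qquad d_{2k}=c_k.$$

After separating odd and even indices and changing signs, $J$ becomes $\left(\begin{smallmatrix}0&B^T\\B&0\end{smallmatrix}\right)$. Its spectrum is therefore $\Sigma\cup(-\Sigma)$.

Cutting between $j$ and $j+1$ gives two Jacobi matrices $J_{\le j}$ and $J_{>j}$. Define

$$F_j^-(z)=d_j\langle e_j,(J_{\le j}-z)^{-1}e_j\rangle,\qquad F_j^+(z)=d_j\langle e_{j+1},(J_{>j}-z)^{-1}e_{j+1}\rangle.$$

These are odd Herglotz functions, analytic outside $[-s_+,s_+]$, with $F_j^\pm=-d_j/z+O(z^{-3})$ at infinity. Schur complements give

$$-\frac{d_j}{F_j^\pm}=z+d_{j\pm1}F^\pm_{j\pm1},\qquad
\langle e_j,(J-z)^{-1}e_j\rangle=\frac{F_j^-}{d_j(1-F_j^+F_j^-)}.\tag{4.1}$$

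The last term of the first identity is absent at an end of the train.

We use two standard facts [19, Appendix B]. A nonconstant Herglotz function $f$ has finite nonzero boundary values almost everywhere. Moreover, $f$ is determined up to a positive factor by $\xi=\pi^{-1}\arg f(\,\cdot+i0)$, and if $\xi$ has compact support, then $f(z)=f(\infty)\exp\int\xi(s)(s-z)^{-1}ds$.

The modulus of the transmission coefficient is (compare [15])

$$\tau(s)=\frac{2\sqrt{\operatorname{Im}F_j^+\operatorname{Im}F_j^-}}{|1-F_j^+F_j^-|}\,(s+i0),\qquad s>0.\tag{4.2}$$

It is defined almost everywhere by (4.1). We have $0\le\tau\le1$, because

$$|1-F^+F^-|^2-4\operatorname{Im}F^+\operatorname{Im}F^-=|1-F^+\overline{F^-}|^2.$$

**Lemma 4.1.** *Up to null sets, $\tau$ does not depend on $j$, is conserved by (2.6), and vanishes outside $\Sigma$. If $I\neq\mathbf Z$, then $\tau=0$.*

The proof is given in Appendix A. Put

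$$\kappa(s)=\frac1\pi\arcsin\tau(s),\qquad \mathcal T=\int_{s_-}^{s_+}\kappa(s)\,ds.\tag{4.3}$$

Then $s_-$, $s_+$ and $\mathcal T$ are constants of motion.

### 4.2. The trace formula.

**Theorem 4.2.** *For every train there are measurable functions $\xi_j$ on $[s_-,s_+]$ such that $\kappa\le\xi_j\le1-\kappa$ almost everywhere and*

$$a_k=s_-+\int_{s_-}^{s_+}\xi_{2k-1}(s)\,ds,\qquad c_k=\int_{s_-}^{s_+}\xi_{2k}(s)\,ds.\tag{4.4}$$

*Proof.* Fix $j$ and omit it from the notation. In the upper half-plane let $\theta_\pm=\arg F^\pm\in(0,\pi)$, and define

$$F=\exp\tfrac12(\log F^++\log F^-),\qquad E=\frac{1+F}{1-F},\qquad \xi(s)=\frac1\pi\arg E(s+i0).$$

Both $F$ and $E$ are Herglotz functions, and $E=1-2d_j/z+O(z^{-2})$. Oddness of $F^\pm$ gives $F(-\bar z)=-\overline{F(z)}$, hence $E(-\bar z)=1/\overline{E(z)}$. So $\xi$ is even.

We first find $\xi$ outside $[s_-,s_+]$. By the second identity in (4.1), $F^+F^-\ne1$ at every real point outside the spectrum of $J$ at which $F^\pm$ are analytic and nonzero.

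- On $(s_+,\infty)$ both $F^\pm$ are negative, and $F^+F^-\to0$ at infinity. Hence $-1<F<0$ and $\xi=0$.
- Let $j$ be even. The two halves of $J$ are Jacobi matrices of trains, so by Lemma 2.2 the functions $F^\pm$ are analytic on $(-s_-,s_-)$. They vanish at $0$ and are strictly increasing. Hence $0<F<1$ and $\xi=0$ on $(0,s_-)$.
- Let $j$ be odd. By (4.1) and the preceding case, $F^\pm$ are analytic and negative on $(0,s_-)$ and tend to $-\infty$ at $0$. Hence $F<-1$ and $\xi=1$ on $(0,s_-)$.

It follows that

$$E(z)=\exp\int_{-s_+}^{s_+}\frac{\xi(s)\,ds}{s-z}.\tag{4.5}$$

Comparing the coefficients of $1/z$ gives $d_j=\int_0^{s_+}\xi$, which is (4.4).

To bound $\xi$, use the concavity of the sine on $[0,\pi]$:

$$\sin\frac{\theta_++\theta_-}2\ge\frac{\sin\theta_++\sin\theta_-}2\ge\sqrt{\sin\theta_+\sin\theta_-}.$$

Thus $\operatorname{Im}F\ge\sqrt{\operatorname{Im}F^+\operatorname{Im}F^-}$, and

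$$\sin\arg E=\frac{2\operatorname{Im}F}{|1-F^2|}\ge\frac{2\sqrt{\operatorname{Im}F^+\operatorname{Im}F^-}}{|1-F^+F^-|},\tag{4.6}$$

with equality if $F^+=F^-$. On the real axis this reads $\sin\pi\xi\ge\tau$, that is, $\kappa\le\xi\le1-\kappa$. □

**Corollary 4.3.** *Every train satisfies*

$$s_-+\mathcal T\le a_k\le s_+-\mathcal T,\qquad \mathcal T\le c_k\le s_+-s_--\mathcal T.\tag{4.7}$$

*Moreover, $a_k>s_-$ if $|I|\ge2$, and $c_k<s_+-s_-$ if $|I|\ge3$.*

*Proof.* The bounds follow from (4.4). If $a_k=s_-$, then $\xi_{2k-1}=0$ on $(s_-,s_+)$. If $c_k=s_+-s_-$, then $\xi_{2k}=1$ there. In these two cases (4.5) gives, respectively,

$$F=-\frac{s_-}z,\qquad F=\frac{(s_+-s_-)z}{s_+s_--z^2}.$$

Since $F$ is real on the axis, $\theta_++\theta_-\in\{0,2\pi\}$ almost everywhere, and so $\theta_+=\theta_-$. The functions $F^\pm$ have the same leading term at infinity, whence $F^+=F^-=F$. Counting poles, each half of $J$ has size one in the first case and size two in the second. So $|I|=1$ or $|I|=2$, respectively. □

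## 5. Global existence of multipeakon flows

### 5.1. Bounds on the distances.

Combining (2.2), Theorem 3.1, Lemma 4.1 and Corollary 4.3, we obtain the following theorem.

**Theorem 5.1** (Global existence of peakon trains). *For every initial train and all $t\in\mathbf R$,*

$$m_{2k-1}n_{2k}(s_-+\mathcal T)^2\le e^{L_{2k-1}(t)}\le m_{2k-1}n_{2k}(s_+-\mathcal T)^2,$$

$$n_{2k}m_{2k+1}\,\mathcal T^2\le e^{-L_{2k}(t)}\le n_{2k}m_{2k+1}(s_+-s_--\mathcal T)^2.$$

*In particular, the solution is global if, for all $k$,*

$$m_{2k-1}n_{2k}(s_-+\mathcal T)^2>1,\qquad n_{2k}m_{2k+1}(s_+-s_--\mathcal T)^2<1.\tag{5.1}$$

When $\mathcal T>0$, the distance between any two consecutive pairs is bounded for all time. The scattering of pairs found in [4] for finite trains is then absent.

We now show that (5.1) is optimal.

### 5.2. Finite and semi-infinite trains.

**Theorem 5.2.** *Let $I$ be finite or a half-line. Let $\Sigma\subset(0,\infty)$ be compact, with $|I|$ points if $I$ is finite and infinitely many otherwise. Every train with spectrum $\Sigma$ generates a global solution if and only if, for all $k$,*

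$$m_{2k-1}n_{2k}\ge\frac1{s_-^2},\qquad n_{2k}m_{2k+1}\le\frac1{(s_+-s_-)^2},\tag{5.2}$$

*with the first inequality taken strict if $|I|=1$, and the second if $|I|=2$.*

*Proof.* Sufficiency follows from (2.2) and Corollary 4.3. For necessity we show that, for each $k$,

$$\inf a_k=s_-,\qquad \sup c_k=s_+-s_-\tag{5.3}$$

over the trains with spectrum $\Sigma$. The infimum is attained when $|I|=1$, and by (3.7) the supremum is attained when $|I|=2$. This accounts for the strict inequalities.

Let $I=\{1,\dots,K\}$ and $r=K-k$. Choose $\Lambda\subset\{2,\dots,K\}$ with $r$ elements. Put $b_i=\varepsilon^{-1}$ on $\Lambda$, $b_1=1$, and $b_i=\varepsilon$ otherwise. As $\varepsilon\to0$, the sums $H^l_r$ and $H^l_{r+1}$ are dominated by $\Lambda$ and $\Lambda\cup\{1\}$. Hence $a_k^2\to\zeta_1$ by (3.5).

For $k<K$, choose instead $\Lambda\subset\{2,\dots,K-1\}$ with $r-1$ elements. Put $b_i=\varepsilon^{-1}$ on $\Lambda$, keep $b_1,b_K$ fixed, and put $b_i=\varepsilon$ otherwise. The dominant sets in $H^l_{r-1}$, $H_r^l$ and $H^l_{r+1}$ are the unions of $\Lambda$ with subsets of $\{1,K\}$. The factors involving only $\Lambda$ cancel in (3.5). Thus $c_k^2$ tends to the two-pair expression (3.7) for the eigenvalues $\zeta_1,\zeta_K$ and the weights

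$$\tilde b_i=b_i\prod_{j\in\Lambda}(\zeta_i-\zeta_j)^2,\qquad i=1,K.$$

Choosing $\tilde b_1/\tilde b_K=s_K/s_1$ gives $c_k\to s_K-s_1$. This proves (5.3) for finite $I$.

Now let $I$ be a half-line. By the spectral theorem for Jacobi matrices [19, Chapter 2] and Lemma 2.2(2), every even probability measure $\nu$ with support $\Sigma\cup(-\Sigma)$ is the spectral measure, at the end peak, of a train with spectrum $\Sigma$. Choose a sufficiently large finite set $\Sigma'\subset\Sigma$ containing $s_\pm$. Choose a finite train with spectrum $\Sigma'$ whose coefficient at the prescribed distance from the corresponding end is nearly extremal, and let $\nu'$ be its spectral measure at that end.

The measure $(1-\varepsilon)\nu'+\varepsilon\nu$ defines a semi-infinite train with spectrum $\Sigma$. The coefficient in question is a continuous function of finitely many moments. It therefore tends to that of the finite train as $\varepsilon\to0$, and (5.3) follows. □

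**Remark 5.3.** For $K\geq 2$ we have $\min_i(\zeta_{i+1}-\zeta_i)\le(\zeta_K-\zeta_1)/(K-1)$ and $4\zeta_1<(s_++s_-)^2$. So the second bound in (5.2) exceeds the second bound in (1.4) by a factor greater than $4(K-1)^{2(K-1-k)}$. The first bound is improved by the factor $(\zeta_K/\zeta_1)^{K-k}$. The asymptotic formulas and phase shifts of [4, Section 5.3] use only the explicit solution, so they hold throughout the range (5.2).

**Example 5.4.** For $K=2$, the trains with a given spectrum form a single orbit up to translations. Hence (5.2) is necessary and sufficient for each individual solution. In terms of the initial data,

$$2s_\pm=\sqrt{(a_1+a_2)^2+c_1^2}\pm\sqrt{(a_1-a_2)^2+c_1^2}.\tag{5.4}$$

For the values $\zeta_1=3$, $\zeta_2=6$ used in [4, Example 5.8], the solution is global exactly when

$$m_1n_2\ge\tfrac13,\qquad m_3n_4\ge\tfrac13,\qquad n_2m_3<1+\tfrac23\sqrt2 .$$

In comparison, (1.4) requires $m_1n_2>\frac23$, $m_3n_4>\frac13$ and $n_2m_3<\frac13$.

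Apart from one exceptional value of the middle masses, failure of (5.2) leads to collisions from correctly ordered data whenever such data exist.

**Proposition 5.5.** *Let $I=\{1,\dots,K\}$, $K\ge2$. Suppose that the conditions of Theorem 5.2 fail and that some train with spectrum $\Sigma$ is interlacing. If $K=2k-1$ is odd, assume also that $m_{2k-1}n_{2k}\ne1/\zeta_k$. Then some interlacing train with spectrum $\Sigma$ has a collision in finite time.*

*Proof.* The interlacing trains form a nonempty, open, proper subset of the connected set $\{b\in(0,\infty)^K\}$. If there were no collisions, this subset and its nonempty boundary would be invariant under the flow. On a boundary orbit $\prod_jL_j(t)\equiv0$, so by analyticity some $L_j$ vanishes identically. By (2.2) and (3.6), this forces $j=2k-1$ with $k=K+1-k$ and $m_{2k-1}n_{2k}\zeta_k=1$. That case was excluded. □

### 5.3. Doubly infinite trains.

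**Theorem 5.6.** *Let $0<\sigma_-<\sigma_+$, and let $\tau:[\sigma_-,\sigma_+]\to[0,1]$ be measurable and not almost everywhere zero. Let $\mathcal K$ be the class of trains with $I=\mathbf Z$, spectrum in $[\sigma_-,\sigma_+]$ and transmission modulus $\tau$. Put $\mathcal T=\pi^{-1}\int\arcsin\tau$.*

*For every $k$, each of the four bounds (4.7), with $\sigma_\pm$ in place of $s_\pm$, is attained in $\mathcal K$. Consequently, all trains in $\mathcal K$ generate global solutions if and only if (5.1) holds with $\sigma_\pm$ in place of $s_\pm$.*

*Proof.* Replacing $s_\pm$ by $\sigma_\pm$ only weakens (4.7), so the bounds hold in $\mathcal K$. It remains to attain them.

Fix $j$, and define an even function $\xi$ as follows. On $[\sigma_-,\sigma_+]$ take either $\xi=\kappa$ or $\xi=1-\kappa$. On $(0,\sigma_-)$ take $\xi=1$ if $j$ is odd and $\xi=0$ if $j$ is even. Beyond $\sigma_+$ take $\xi=0$. Put

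$$E(z)=\exp\int\frac{\xi(s)\,ds}{s-z},\qquad F=\frac{E-1}{E+1},\qquad d=\int_0^\infty\xi(s)\,ds>0.$$

Then $F$ is an odd Herglotz function, analytic at infinity, with $F\sim-d/z$. Hence $F=d\int(s-z)^{-1}d\nu(s)$ for an even, compactly supported probability measure $\nu$. The boundary values of $F$ are nonreal almost everywhere on $\{\tau>0\}$, so $\nu$ has infinite support.

Let $J$ be the doubly infinite Jacobi matrix with $d_j=d$ whose two halves both have spectral measure $\nu$. It is bounded, has zero diagonal, and satisfies $F_j^+=F_j^-=F$. By the equality case of (4.6), its transmission modulus is $\sin\pi\xi=\tau$.

The matrix $J$ commutes with the reflection exchanging $j$ and $j+1$. The vectors $(e_j\pm e_{j+1})/\sqrt2$ are cyclic for its even and odd parts. The corresponding resolvent matrix elements are

$$\frac{F}{d(1+F)}=\frac{1-E^{-1}}{2d},\qquad\frac F{d(1-F)}=\frac{E-1}{2d}.\tag{5.5}$$

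The functions $E^{\pm1}$ continue analytically, with real values, across every open interval on which $\xi\equiv0$ or $\xi\equiv1$. So the spectrum of $J$ lies in $\pm[\sigma_-,\sigma_+]$.

We must check that $J$ comes from a train. If $j$ is even, then $E>0$ on $(-\sigma_-,\sigma_-)$. So $F$ is analytic there, and $J_{\le j}$ and $J_{>j}$ are invertible. If $j$ is odd, then $E<0$ on this interval. So $1/F$ is analytic there, and (4.1) shows that $J_{\le j-1}$ and $J_{>j+1}$ are invertible. In both cases Lemma 2.2 shows that we have a train.

This train belongs to $\mathcal K$. According to the parity of $j$ and the choice of $\xi$, its coefficient $d_j=\int_0^\infty\xi$ equals any prescribed one of the four bounds. The last assertion follows from (2.2). □

**Example 5.7** (Periodic trains). A periodic Jacobi matrix is reflectionless on its spectrum, that is, $\tau=1$ on $\Sigma$. Thus $\mathcal T=|\Sigma|/2$, where $|\Sigma|$ is Lebesgue measure, and (5.1) becomes

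$$m_{2k-1}n_{2k}\big(s_-+\tfrac12|\Sigma|\big)^2>1,\qquad n_{2k}m_{2k+1}\big(s_+-s_--\tfrac12|\Sigma|\big)^2<1.$$

By (5.5), the extremal matrices constructed with $\sigma_\pm=s_\pm$ have spectrum exactly $\Sigma\cup(-\Sigma)$, and they are reflectionless on it. Such matrices are periodic with the same period [16, Chapter 5]. So the criterion is also sharp among periodic trains with a given spectrum.

For the uniform train $a_k=a>c_k=c$ one has $\Sigma=[a-c,a+c]$ and $\mathcal T=c$. All four bounds (4.7) are then equalities.

## 6. Trains with prescribed or random spacings

In this section all masses equal $1$; other constant masses only rescale time. Then $a_k=e^{L_{2k-1}/2}$ and $c_k=e^{-L_{2k}/2}$, and interlacing means $c_k<1<a_k$ for all $k$.

Fix $0<\gamma<1<\alpha\le\beta$. Call initial data *admissible* if $\alpha\le a_k\le\beta$ and $c_k\le\gamma$, that is,

$$2\ln\alpha\le L_{2k-1}\le2\ln\beta,\qquad L_{2k}\ge-2\ln\gamma.$$

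Admissible data form an interlacing train satisfying (2.4). Consider the conditions

$$\alpha-\gamma\ge1,\qquad\beta-\alpha+2\gamma\le1.\tag{6.1}$$

**Theorem 6.1.**

(1) *If (6.1) holds, every admissible train, finite or infinite, generates a global solution.*

(2) *If (6.1) fails, some finite admissible train has a collision at a positive time.*

(3) *Let $I=\mathbf Z$ and let all initial $a_k,c_k$ be independent. Suppose that the $a_k$ have a common law on $[\alpha,\beta]$ whose support contains $\alpha$ and $\beta$. Suppose that the $c_k$ have a common law on $(0,\gamma]$ whose closed support contains $0$ and $\gamma$. If (6.1) holds, the solution is almost surely global. Otherwise it almost surely has a collision at a positive time.*

The proof uses the fact that the fastest pair of one group eventually meets the slowest pair of a distant group ahead of it.

**Lemma 6.2.** *Join a train of $N$ pairs on the left to a finite train on the right by setting $c_N=\varepsilon$. Let $s'$ be the least spectral value of the left train and $s''$ the greatest spectral value of the right train. If $s'<s''$, then*

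$$\liminf_{\varepsilon\to0}\ \sup_{t>0}c_N(t)\ge s''-s'.$$

*Proof.* The system (3.3) is smooth on $\{a_k>0,\ c_k\ge0\}$, and it splits into independent systems wherever some $c_k=0$. By (3.6), the solution with $\varepsilon=0$ tends to an equilibrium $(a^*,0)$. Here $a^*$ is strictly decreasing within each block, $a_N^*=s'$ and $a^*_{N+1}=s''$.

Near this point, both $X_{kk}$ and $Y_{kk}$ equal $a_k^{-2}+O(|c|^2)$. So in a fixed neighbourhood $\mathcal N$ of $(a^*,0)$ there are $\omega,M>0$ with

$$\dot c_N\ge\omega c_N,\qquad\dot c_k\le-\omega c_k\quad(k\ne N),\qquad|\dot a|\le M|c|^2.$$

By continuous dependence, there are times $t_\varepsilon\ge0$ at which the state of the solution with parameter $\varepsilon$ tends to $(a^*,0)$ as $\varepsilon\to0$.

Fix a small $\eta>0$. After $t_\varepsilon$, as long as the solution stays in $\mathcal N$ with $c_N\le\eta$, the other $c_k$ remain $o(1)$ and

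$$\int|c|^2dt\le\frac{\eta^2+o(1)}{2\omega}.$$

Hence $a=a^*+O(\eta^2)+o(1)$, and the solution reaches $c_N=\eta$ before leaving $\mathcal N$.

At any limit point of these states as $\varepsilon\to0$, we have $c_k=0$ for $k\neq N$. So the pairs $N$ and $N+1$ form an isolated train, with spectral values $s'+O(\eta)$ and $s''+O(\eta)$, and $\dot c_N>0$. By (3.7), $c_N$ later attains the value $s''-s'+O(\eta)$. Continuous dependence shows that the lower limit in the statement is at least $s''-s'-O(\eta)$. Now let $\eta\to0$. □

*Proof of Theorem 6.1.* (1) By (2.4) and (6.1), $s_-\ge1$ and $s_+-s_-\le1$. If $|I|\ge3$, Corollary 4.3 gives $c_k(t)<1<a_k(t)$ for all $t$. If $|I|=2$, the same conclusion holds because (5.4) gives $s_+-s_-\le\beta-\alpha+\gamma<1$. If $|I|=1$, then $a_1$ is constant.

(2) Let $B'$ describe $N$ pairs with $a_k=\alpha$, $c_k=\gamma$, and let $B''$ describe $N$ pairs with $a_k=\beta$, $c_k=\gamma$. Test these matrices on $(1,1,\dots,1)$ and $(1,-1,1,\dots)$, respectively. Together with (2.4), this shows that, as $N\to\infty$,

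$$s'=s_-(B')\to\alpha-\gamma,\qquad s''=s_+(B'')\to\beta+\gamma.$$

If $\alpha-\gamma<1$, take the train $B'$ with $N$ large. By (3.6), $a_N(t)\to s'<1$ as $t\to+\infty$. If $\beta-\alpha+2\gamma>1$, choose $N$ with $s''-s'>1$, and join $B'$ to $B''$ with any sufficiently small $\varepsilon>0$. By Lemma 6.2, $c_N(t)>1$ at some positive time.

In either case we obtain a finite admissible train with $L_j(t_0)<0$ for some $j$ and some $t_0>0$. It has a collision before $t_0$.

(3) Only the second assertion needs proof. In (2) we can take $\varepsilon$ in the support of the law of $c_k$. All coefficients of the colliding finite train then belong to the respective supports.

By independence, almost surely, for every $\delta>0$ the random train contains a block of consecutive pairs with the following properties: its coefficients are within $\delta$ of those of the finite train, and the two $c_k$ joining it to the rest are less than $\delta$. Replace this block by the finite train and set those two coefficients to zero. The resulting matrix $\tilde B$ is a direct sum of three admissible trains, and $\|B-\tilde B\|\le2\delta$.

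Let these three trains evolve separately. Both $B(t)$ and $\tilde B(t)$ solve (3.3), and both stay in the set

$$\|B\|\le\beta+\gamma,\qquad\|B^{-1}\|\le(\alpha-\gamma)^{-1}.$$

On this set $X=(B^TB)^{-1}$ and $Y=(BB^T)^{-1}$ are Lipschitz in $B$ for the operator norm, by the identity $B^{-1}-\tilde B^{-1}=B^{-1}(\tilde B-B)\tilde B^{-1}$. So is the right-hand side of (3.3). Gronwall's inequality gives

$$\|B(t_0)-\tilde B(t_0)\|\le2\delta e^{M_0t_0},$$

with $M_0$ depending only on $\alpha,\beta,\gamma$. For small $\delta$, the random train therefore also has a negative distance at time $t_0$. □

**Example 6.3.** The values $\alpha=\frac54$, $\beta=\frac74$, $\gamma=\frac14$ give equality in both conditions (6.1). Thus every train of unit peakons with

$$2\ln\tfrac54\le L_{2k-1}(0)\le2\ln\tfrac74,\qquad L_{2k}(0)\ge2\ln4$$

is global, whatever the number of peaks. None of the three bounds can be relaxed while the other two are kept.

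## Appendix A. Lax pair for infinite trains

We prove Lemma 4.1. Invariance of the reflection modulus is known for generalized Toda flows generated by entire functions [15, 12]. The present flow has a pole at the origin of the spectral plane, so we argue directly.

If $I\ne\mathbf Z$, one of $F_j^\pm$ is a real rational function, and $\tau=0$.

By (4.1), $F_j^+-1/F_j^-$ is the negative reciprocal of $d_j\langle e_j,(J-z)^{-1}e_j\rangle$. It is therefore real almost everywhere off the spectrum of $J$. Both $F_j^+$ and $-1/F_j^-$ have nonnegative imaginary part, so $\tau=0$ almost everywhere outside $\Sigma$.

Now let $I=\mathbf Z$ and $\operatorname{Im}z>0$. Let $\psi^\pm$ be the solutions of $J\psi=z\psi$ that are square summable at $\pm\infty$. They are unique up to scalar factors, and

$$w^+:=F_j^+=-\frac{\psi^+_{j+1}}{\psi^+_j},\qquad w^-:=\frac1{F_j^-}=-\frac{\psi^-_{j+1}}{\psi^-_j}.$$

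In terms of boundary values,

$$\tau^2=-\frac{4\operatorname{Im}w^+\operatorname{Im}w^-}{|w^+-w^-|^2}.\tag{A.1}$$

This expression is unchanged when the same real Möbius transformation is applied to $w^+$ and $w^-$. Passing from $j$ to $j+1$ is such a transformation for real $z$, so $\tau$ does not depend on $j$.

To treat the time dependence, write, as in [4, Section 6.1],

$$\psi_{2k-1}=(-1)^k\sqrt{g_k}\,\Pi_k,\qquad\psi_{2k}=(-1)^k\sqrt{h_k}\,\Theta_k,$$

and put $\Phi_{2k-1}=(\Theta_k,\Pi_k)^T$, $\Phi_{2k}=(\Theta_k,\Pi_{k+1})^T$. Then $J\psi=z\psi$ is equivalent to $\Phi_j=S_j\Phi_{j-1}$, where

$$S_{2k-1}=\begin{pmatrix}1&zg_k\\0&1\end{pmatrix},\qquad S_{2k}=\begin{pmatrix}1&0\\-zh_k&1\end{pmatrix}.$$

Define

$$V(p,q)=\begin{pmatrix}2z^{-2}+2pq&-2p/z\\2q/z&-2pq\end{pmatrix},\qquad V_{2k-1}=V(p_k,q_k),\quad V_{2k}=V(p_k,q_{k+1}).$$

The matrix $V_jS_j-S_jV_{j-1}$ has a single nonzero entry. For $j=2k-1$ it is $2zg_k(p_{k-1}+p_k)q_k$, in position $(1,2)$. For $j=2k$ it is $2zh_kp_k(q_k+q_{k+1})$, in position $(2,1)$. By (2.6),

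$$\dot S_j=V_jS_j-S_jV_{j-1}.$$

Hence the evolution $\dot\Phi_j=V_j\Phi_j$ preserves the equation $J\psi=z\psi$. Under this evolution the vector $(\psi_{2k},\psi_{2k-1})^T$ satisfies a linear system with matrix

$$\begin{pmatrix}2z^{-2}+2p_kq_k-\frac12\dot x_{2k}&-2z^{-1}a_kY_{kk}\\[2pt]2z^{-1}a_kX_{kk}&-2p_kq_k+\frac12\dot x_{2k-1}\end{pmatrix}.\tag{A.2}$$

For fixed $z\ne0$, its entries are bounded uniformly in $k$ and $t$. By Gronwall's inequality, square summability at either end is preserved. Thus $\psi^\pm(0)$ evolves into a multiple of $\psi^\pm(t)$.

The fundamental matrix of (A.2) is invertible, analytic in $z\ne0$, and real for real $z$. For $j=2k-1$ and almost every real $z$, the boundary values $w^\pm(t)$ are therefore obtained from $w^\pm(0)$ by one and the same real Möbius transformation. By (A.1), $\tau$ is conserved. □
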